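\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Rk}{\mathsf{R}}
\newcommand{\La}{\mathsf{L}}
\newcommand{\Km}{\mathsf{K}}
\newcommand{\vb}{\bar v}
\newcommand{\Pt}{\widetilde P}
\newcommand{\Jt}{\widetilde J}
\newcommand{\Sstar}{S^\star}
\newcommand{\muc}{\mu_\circ}
\newcommand{\eps}{\epsilon}
\newcommand{\tint}{\widehat{\bm\theta}^{\mathsf{Int}}}
\allowdisplaybreaks

\title{Minimum $\ell_1$-norm interpolators:\\ The exact number of descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Wei showed that, in noisy sparse regression with Gaussian design, the limiting risk of the minimum $\ell_1$-norm interpolator decreases at both ends of the over-parameterized range, and rises somewhere in between if the signal is sparse enough. We determine the shape of this curve for every sparsity ratio $\eps$ and every signal-to-noise ratio. There is a continuous, strictly increasing threshold $\Sstar(\eps)$. At or below it, the risk is strictly decreasing in the over-parameterization ratio. Above it, the risk has exactly one local minimum, followed by exactly one local maximum. As $\eps\to0$ we prove that $\Sstar(\eps)\sim1/\log^2(1/\eps)$, and we locate both turning points.

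The bound on the number of descents is special to signals with one non-zero magnitude. Every signal distribution has a sharp threshold for monotonicity, smaller than $18$, but suitable distributions produce arbitrarily many descents, and even infinitely many. The proofs start from a formula that expresses the slope of the risk curve through the tail function of a Gaussian mixture.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The test error of an estimator that fits noisy data exactly need not grow with the number of parameters. It typically peaks at the interpolation threshold and then falls, a pattern known as double descent \citep{belkin}. For the minimum $\ell_2$-norm interpolator with isotropic features, the limiting risk is a rational function of the aspect ratio \citep{hastie}, so its shape can be read off directly. For the minimum $\ell_1$-norm interpolator, the limiting risk is defined only implicitly, by two nonlinear equations. This paper determines its shape.

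\subsection{Motivation: counting the descents}

Consider regression with $n$ samples and $p>n$ features, in which a fraction $\eps$ of the coefficients share one non-zero value. \citet[Theorem~1]{liwei} proved four facts about the limiting risk as a function of $p/n$:
\begin{itemize}
\item it decreases when $p/n$ is close to $1$ and when $p/n$ is large;
\item it tends to the risk of the zero estimator;
\item at a fixed signal-to-noise ratio, it increases somewhere once $\eps$ is small enough;
\item at any prescribed value of $p/n$, it is decreasing once $\eps$ is small enough.
\end{itemize}
These facts come from expansions at the boundary of the parameter space, and they leave the interior undetermined. In particular they give no upper bound on the number of descents, and they do not show that the curve is monotone for any choice of parameters. Li and Wei suggested that it might be monotone whenever $\eps$ exceeds a critical value. We settle both questions.

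\subsection{Main results and insights}

\paragraph{Models.}
We observe $y_i=\langle\bm x_i,\bm\theta^\star\rangle+z_i$ for $1\le i\le n$, with Gaussian design and Gaussian noise of variance $\sigma^2$, and we study
\[
\tint=\arg\min\big\{\|\bm\theta\|_1:\ \langle\bm x_i,\bm\theta\rangle=y_i\ \text{ for all } i\big\}.
\]
The coordinates of $\bm\theta^\star$ are independent copies of a multiple of a fixed random variable $V$. The model of Li and Wei is the case $V\sim\mathsf{Bernoulli}(\eps)$. Write $S$ for the signal-to-noise ratio, and $\Rk(r)$ for the limit of the prediction risk as $n,p\to\infty$ with $p/n=r>1$. Section~\ref{sec:model} gives the precise assumptions.

\paragraph{Main findings: the shape of the risk curve.}

\begin{theorem}[Classification of the risk curve]\label{thm:main}
Let $V\sim\mathsf{Bernoulli}(\eps)$ with $0<\eps\le1$. There is a continuous, strictly increasing function $\Sstar:(0,1]\to(0,18)$ with the following properties.
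\begin{enumerate}
\item[(a)] If $S\le\Sstar(\eps)$, then $\Rk$ is strictly decreasing on $(1,\infty)$. Its derivative has no zero if $S<\Sstar(\eps)$, and exactly one zero if $S=\Sstar(\eps)$.
\item[(b)] If $S>\Sstar(\eps)$, then $\Rk'$ has exactly two zeros $r_1<r_2$. It is negative on $(1,r_1)\cup(r_2,\infty)$ and positive on $(r_1,r_2)$.
\item[(c)] As $\eps\to0$, we have $\Sstar(\eps)\sim1/\log^2(1/\eps)$.
\item[(d)] For fixed $S$, as $\eps\to0$,
\[
r_1\sim\frac{1}{2\eps\log^3(1/\eps)},\qquad r_2\sim\frac{S}{2(1+S)\,\eps\log(1/\eps)},\qquad \Rk(r_1)\to\sigma^2,\qquad \Rk(r_2)\to\sigma^2(1+S).
\]
\end{enumerate}
\end{theorem}

The second result describes what happens for other signal distributions.

\begin{theorem}[General signal distributions]\label{thm:general}\leavevmode
\begin{enumerate}
\item[(a)] For every $V$ with $0<\E V^2<\infty$ there is a number $S_V\in[0,18)$ such that $\Rk$ is non-increasing if and only if $S\le S_V$.
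\item[(b)] For every $S>0$ and every $q\in\{1,2,\dots\}\cup\{\infty\}$ there is a $V$ with $\E V^2<\infty$, taking exactly $q$ non-zero values, for which $\Rk$ has at least $q$ local maxima at signal-to-noise ratio $S$.
\end{enumerate}
\end{theorem}

\paragraph{Geometric implications and insights.}
\begin{itemize}
\item In the Bernoulli model the over-parameterized range contains either one descent or two. Li and Wei call these cases double and triple descent. No choice of parameters produces a further descent.

\item For $S\le\Sstar(1)$, let $\eps^\star(S)$ be the solution of $\Sstar(\eps)=S$. The curve is monotone if and only if $\eps\ge\eps^\star(S)$. This proves the transition suggested by Li and Wei in this range of $S$, and part (c) gives
\[
\eps^\star(S)=\exp\Big(-\frac{1+o(1)}{\sqrt S}\Big)\qquad\text{as }S\to0.
\]

\item For $S>\Sstar(1)$ there is no monotone regime. Two descents occur at every sparsity ratio, including $\eps=1$. A numerical evaluation, which no proof uses, gives $\Sstar(1)\approx2.30$.

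\item For very sparse signals, the risk falls almost to the noise level. It then climbs to about the risk of the zero estimator while $p/n$ grows by a factor of order $\log^2(1/\eps)$.

\item By Theorem~\ref{thm:general}(b), the restriction on $V$ in Theorem~\ref{thm:main} cannot be dropped. With finite variance alone, the risk need not even be eventually monotone.
\end{itemize}

\subsection{A glimpse of the technical approach}

We parameterize the risk curve by the soft threshold $\alpha$ in the fixed-point equations. The risk turns out to increase exactly where a normalized tail function $T$ of a Gaussian mixture is log-convex in $\log\alpha$. This condition is monotone in the signal strength, which gives a sharp threshold for every $V$.

For Bernoulli signals, the turning points for all values of $S$ lie on one curve. Along this curve we define a function $W$, whose level set $\{W=1/S\}$ is the set of turning points at ratio $S$. The main work is to show that every critical point of $W$ is a non-degenerate maximum. A closed system of differential identities reduces this to inequalities for the Mills ratio and for $u\coth u$. All of them are proved in the appendix, without computer assistance.

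\subsection{Other related works}

\paragraph{Multiple descent.}
\citet{chen} produce any number of descents for the minimum $\ell_2$-norm interpolator by choosing the distributions of the added features. \citet{huang} obtain multiple descent from the zero pattern of the design matrix. In Theorem~\ref{thm:general}(b) the design is standard Gaussian, and the descents are caused by the signal.

\paragraph{Minimum $\ell_1$-norm solutions.}
\citet{mitra} derived risk curves for $\ell_1$ interpolation by methods of statistical physics. Risk bounds for strongly over-parameterized problems were given by \citet{ju}, \citet{chinot} and \citet{chatterji}. \citet{wang} established the rate $\sigma^2/\log(p/n)$ for sufficiently sparse signals; see also \citet{kurpathak} and \citet{su}. These results concern the size of the risk, and do not control the sign of its slope.

\paragraph{Exact high-dimensional asymptotics.}
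The formula for $\Rk$ is due to \citet{liwei}, building on \citet{bayati}. \citet{kur} derive it by Gaussian comparison and extend it to other norms. \citet{mousavi} proved that the limiting Lasso risk is quasi-convex in the regularization parameter, at a fixed aspect ratio. They count sign changes to do so, and we use the same device in Lemma~\ref{lem:hyp}(iii). Our Mills ratio bounds use Laplace's continued fraction and the standard comparison method for Riccati equations, as in \citet{segura}.

\subsection{Notation}

We write $\phi$ and $\Phi$ for the standard Gaussian density and distribution function, and $Z$ for a standard Gaussian variable independent of $V$. The Mills ratio is $m(\alpha)=\Phi(-\alpha)/\phi(\alpha)$, and soft thresholding is $\eta(x;\alpha)=\mathsf{sign}(x)(|x|-\alpha)_+$. For functions of $(\alpha,\mu)$ we put
\[
a=\alpha^2,\qquad \La=\alpha\,\partial_\alpha,\qquad \Km=\mu\,\partial_\mu .
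\]
The subscript $0$ on $D,\Psi,v,N$ denotes evaluation at $\mu=0$. The relation $f\sim g$ means $f/g\to1$.

\section{Risk characterization and the slope of the risk curve}

\subsection{Modelling assumptions}\label{sec:model}

Let $\delta=n/p=1/r\in(0,1)$. The vectors $\bm x_i\sim\mathcal N(0,\bm I_p/n)$, the noise variables $z_i\sim\mathcal N(0,\sigma^2)$ and the coordinates of $\bm\theta^\star$ are all independent. Each coordinate has the law of
\[
\Theta=M\sqrt\delta\,V,\qquad M>0,\quad 0<\E V^2<\infty .
\]
The signal-to-noise ratio is $S=M^2\E V^2/\sigma^2$, and the prediction risk is $\sigma^2+\|\tint-\bm\theta^\star\|_2^2/n$. Along a risk curve, $M$ and $V$ stay fixed while $r$ varies. By rescaling, we take $\sigma=1$ from now on.

\subsection{Risk characterization}

The following is the only result on the random problem that we use.

\begin{proposition}[{\citealp[Theorem~2]{liwei}}]\label{prop:LW}
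Under the assumptions above, the prediction risk converges almost surely to $\Rk(1/\delta)=\tau^2$, where $(\tau,\alpha)$ is the unique positive solution of
\[
\tau^2=1+\frac1\delta\,\E\big[(\eta(\Theta+\tau Z;\alpha\tau)-\Theta)^2\big],\qquad \delta=\Prob(|\Theta+\tau Z|>\alpha\tau).
\]
\end{proposition}

For $\alpha>0$ and $\mu\ge0$, put $Y=\mu V+Z$ and
\[
D(\alpha,\mu)=\Prob(|Y|>\alpha),\qquad \Psi(\alpha,\mu)=\Prob(|Y|\le\alpha)-\E\min(Y^2,a).
\]
Stein's identity gives $\E(\eta(Y;\alpha)-\mu V)^2=D-\Psi$. With $\mu=M\sqrt\delta/\tau$, the system in Proposition~\ref{prop:LW} therefore reads
\begin{equation}\label{eq:system}
\Psi(\alpha,\mu)=\frac{\mu^2}{M^2},\qquad \delta=D(\alpha,\mu),\qquad \Rk=\frac{M^2D}{\mu^2}=\frac D\Psi .
\end{equation}

\subsection{A formula for the slope}

The derivative of $\Phi(s-\alpha)+\Phi(-s-\alpha)$ in $s$ is $2\phi(\alpha)e^{-s^2/2}\sinh(\alpha s)$. Hence
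\begin{equation}\label{eq:T}
T:=\frac{D}{2\phi(\alpha)}=m(\alpha)+B(\alpha,\mu),\qquad B=\E\int_0^{\mu|V|}e^{-s^2/2}\sinh(\alpha s)\,ds .
\end{equation}
Define
\[
v=-\frac{\La T}{T},\qquad g=\frac{\Km T}{T},\qquad N=\La v=-\La^2\log T .
\]
All these functions are smooth for $\alpha,\mu>0$, and $g>0$. At $\mu=0$ we have $0<v_0<1$ and $N_0>0$, by Lemma~\ref{lem:mills}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(a)] $N=ag+v(1+v)-a(1-v)$.
\item[(b)] $\La\Psi=-(a-v)D$ and $2\Psi-\Km\Psi=(g+2v)D$. Moreover $\Psi$ is strictly decreasing in $\mu$, $\Psi\le vD$, and $\Psi_0=v_0D_0$.
\item[(c)] $-NT=\min_{w\in\mathbb R}(\La+w)^2T$, with the minimum attained at $w=v$. The product $NT$ is strictly decreasing in $\mu$, and $N\ge0$ implies $v>0$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Slope of the risk curve]\label{prop:slope}
For each $\alpha>0$, the first equation in \eqref{eq:system} has a unique solution $\mu=\mu_S(\alpha)>0$, and this solution is increasing in $S$. The map $\alpha\mapsto r=1/D(\alpha,\mu_S(\alpha))$ is an increasing diffeomorphism from $(0,\infty)$ onto $(1,\infty)$. Along it $v>0$, and
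\begin{equation}\label{eq:slope}
\frac{d\log\Rk}{d\log r}=-\frac{N}{ag+v(a+v)} .
\end{equation}
Furthermore, $\Rk\to\infty$ as $r\downarrow1$, and $\Rk\to1+S$ as $r\to\infty$. If $V$ is bounded, then $N(\alpha,\mu_S(\alpha))>0$ for all sufficiently small and all sufficiently large $\alpha$.
\end{proposition}

So the risk increases exactly where $N<0$. These two statements and Theorem~\ref{thm:general} are proved in Appendix~\ref{app:general}.

\section{Key analysis}\label{sec:key}

In this section $V\sim\mathsf{Bernoulli}(\eps)$. Thus $S=\eps M^2$ and $B=\eps\int_0^\mu e^{-s^2/2}\sinh(\alpha s)\,ds$.

\paragraph{Roadmap of the proof.}
Step 1 describes the zero set of $N$, which does not depend on $S$. Step 2 defines the function $W$ on this set and deduces parts (a) and (b) of Theorem~\ref{thm:main} from Proposition~\ref{prop:key}. Step 3 shows that the threshold increases with $\eps$. Proposition~\ref{prop:key} is proved in Appendix~\ref{app:key}, and parts (c) and (d) in Appendix~\ref{app:sparse}.

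\subsection{Step 1: the curve of turning points}

Put $u=\alpha\mu$, $c=u\coth u$, $\vb=1+v$, $z=c+v$ and $\gamma=ag$. Let
\[
f_w(x)=\Big(x\frac{d}{dx}+w\Big)^2\sinh x=\sum_{j\text{ odd}}(j+w)^2\frac{x^j}{j!},\qquad P=\frac{f_v(u)}{\sinh u}=u^2+v^2+(2v+1)c .
\]
Since $g=\eps\mu e^{-\mu^2/2}\sinh(u)/T$ and $\Km v=-\La g$, we have the closed system
\begin{equation}\label{eq:closed}
\La v=N,\qquad \Km v=-gz,\qquad \La g=gz,\qquad \Km g=g(1-\mu^2+c-g).
\end{equation}
Differentiating Lemma~\ref{lem:basic}(a), and substituting $a(1-v)=\gamma+v\vb-N$, gives
\begin{equation}\label{eq:dN}
\La N=\gamma z-2v\vb+(a+2v+3)N,\qquad \Km N=-g(P+N).
\end{equation}
For a constant $w$, define
\[
C_w=(\La+w)^2B=\eps\int_0^\mu e^{-s^2/2}f_w(\alpha s)\,ds,\qquad H_w=-(\La+w)^2m=m\big(N_0-(v_0-w)^2\big).
\]
We write $C$ and $H$ for their values at $w=v$, and we put $d=v_0-v$ and $k=(\Km C_w/C_w)|_{w=v}=gPT/C$.

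\begin{lemma}\label{lem:fold}
The set $\{N=0\}$ is the graph of a smooth function $\muc:(\alpha_0,\infty)\to(0,\infty)$, for some $\alpha_0\ge0$. We have $N<0$ exactly above this graph. Also $\muc\to\infty$ as $\alpha\downarrow\alpha_0$, and $\muc<\alpha$ for large $\alpha$. On the graph, $0<v<\min(1,a)$, $C=H$, $0<\vb B\le md$, and
\begin{equation}\label{eq:dbound}
0<d\le\frac{N_0}{1+v_0},\qquad 0<\frac{N_0}{N_0-d^2}\le\frac{1+v_0}{\vb}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $N=0$. Lemma~\ref{lem:basic} gives $v>0$, $C=H$ and $a(1-v)=\gamma+v\vb$, so $v<\min(1,a)$. Treating $v$ as a constant, we have $(\La+v)T=0$, that is, $(\La+v)B=md$. The function $B$ is a power series in $\alpha$ with non-negative coefficients and no constant term. Hence
\[
m(N_0-d^2)=(\La+v)^2B\ge\vb\,(\La+v)B=\vb\,md\ge\vb^2B>0 .
\]
Thus $N_0-d^2\ge\vb d$. This gives \eqref{eq:dbound}, because $\vb+d=1+v_0$.

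By Lemma~\ref{lem:basic}(c), $N(\alpha,\cdot)$ has at most one zero. It has one exactly when its limit $N_\infty(\alpha)$ as $\mu\to\infty$ is negative. The zero is smooth in $\alpha$, since $\Km N=-gP<0$ there.

In the limit $\mu\to\infty$ we have $D=\eps+(1-\eps)D_0$ and $g=0$, and the first identity in \eqref{eq:dN} holds with $\gamma=0$. Consider a zero of $N_\infty$. There $N>0$ for every finite $\mu$, so $v_\infty\ge0$. Also $v_\infty\ne0$, since otherwise $N_\infty=-a$. Hence $\La N_\infty=-2v_\infty(1+v_\infty)<0$ at every zero. For large $\alpha$ we have $v_\infty<0$, and so $N_\infty<0$ by Lemma~\ref{lem:basic}(c). Therefore $\{N_\infty<0\}$ is an interval $(\alpha_0,\infty)$.

For fixed $\mu$, $N(\alpha,\mu)$ is positive when $\alpha$ is near $\alpha_0$. This follows from continuity if $\alpha_0>0$. If $\alpha_0=0$, it follows from $N=v+O(a)$ and $v\sim2\alpha\,\E\phi(\mu V)$. So $\muc\to\infty$. Finally, $2\phi(\alpha)H\le D_0N_0\to0$ as $\alpha\to\infty$. If $\mu\ge\alpha$, however, then
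\[
2\phi(\alpha)C\ge\eps\int_0^\alpha[\phi(s-\alpha)-\phi(s+\alpha)](\alpha s)^2\,ds\to\infty .
\]
Since $C=H$ on the graph, $\muc<\alpha$ for large $\alpha$.
\end{proof}

\subsection{Step 2: counting the turning points}

For $\alpha>\alpha_0$, define
\[
W(\alpha)=\frac{\Psi(\alpha,\muc(\alpha))}{\eps\,\muc(\alpha)^2}.
\]
The function $\Psi-\eps\mu^2/S$ is strictly decreasing in $\mu$ and vanishes at $\mu_S$. So $\mu_S-\muc$ has the sign of $W-1/S$. By Proposition~\ref{prop:slope} and Lemma~\ref{lem:fold},
\begin{equation}\label{eq:sign}
\Rk'<0\ \text{ for }\alpha\le\alpha_0,\qquad \mathsf{sign}(\Rk')=\mathsf{sign}\big(W(\alpha)-1/S\big)\ \text{ for }\alpha>\alpha_0 .
\end{equation}

\begin{proposition}\label{prop:key}
At every critical point of $W$, we have $W''<0$ and $k>2$.
\end{proposition}

\paragraph{Proof of parts (a) and (b) of Theorem~\ref{thm:main}.}
Theorem~\ref{thm:general}(a) and \eqref{eq:sign} show that $\sup W>1/18$. Since $|\Psi|\le1+a$, we have $W\to0$ as $\alpha\downarrow\alpha_0$. The last assertion of Proposition~\ref{prop:slope}, applied for every $S$, gives $\limsup_{\alpha\to\infty}W\le0$. So $W$ attains its maximum at some point $\alpha_c$.

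There is no other critical point. Indeed, between two strict local maxima there would be a local minimum, which Proposition~\ref{prop:key} excludes. Thus $W'>0$ before $\alpha_c$ and $W'<0$ after it. Set
\[
\Sstar(\eps)=1/W(\alpha_c)\in(0,18).
\]
The equation $W=1/S$ has no solution, one solution or two solutions, according as $S<\Sstar$, $S=\Sstar$ or $S>\Sstar$. Parts (a) and (b) now follow from \eqref{eq:sign}. \qed

\subsection{Step 3: dependence on the sparsity ratio}

The maximum of $W$ is non-degenerate. By the implicit function theorem, $\alpha_c$ and $\Sstar$ are therefore smooth in $\eps$. The derivative of $\max W$ is the partial derivative of $W$ at the fixed value $\alpha=\alpha_c$.

Since $B$ is linear in $\eps$, Lemma~\ref{lem:basic}(c) gives $\eps\partial_\eps(-NT)=C$ and $\Km(-NT)=kC$. Hence $\partial\log\muc/\partial\log\eps=-1/k$. Also $\Psi-\Psi_0$ is linear in $\eps$, so Lemma~\ref{lem:basic}(b) yields
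\begin{equation}\label{eq:dWeps}
\eps\mu^2\,\frac{\partial W}{\partial\log\eps}=-\Psi_0+\frac{(g+2v)D}{k}.
\end{equation}
From $2\alpha s\cosh(\alpha s)>\frac{d}{ds}[s\sinh(\alpha s)]$ and $e^{-s^2/2}\ge e^{-\mu^2/2}$ on $(0,\mu)$, we get $2\La B>\Km B$. Consequently
\[
(g+2v)D=2\phi(\alpha)(\Km T-2\La T)=2\Psi_0-2\phi(\alpha)(2\La B-\Km B)<2\Psi_0 .
\]
Since $k>2$, the right side of \eqref{eq:dWeps} is negative. So $\Sstar$ is strictly increasing.

\section{Discussion}

Our results concern the limiting risk under isotropic Gaussian design, along curves on which the signal distribution is fixed up to the scaling $\sqrt\delta$. We do not treat correlated designs. Nor do we treat the path on which the number of non-zero coefficients is a fixed multiple of $n$, which \citet{liwei} examine numerically.

Theorem~\ref{thm:general}(b) shows that $q$ non-zero magnitudes can produce $q$ local maxima. Theorem~\ref{thm:main} shows that this count cannot be exceeded when $q=1$. We do not know whether it can be exceeded for $q\ge2$. The constant $18$ has not been optimized.

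\appendix
\begin{center}{\large APPENDIX}\end{center}

\section{Proofs for general signal distributions}\label{app:general}

\subsection{Proof of Lemma~\ref{lem:basic}}

\paragraph{Part (a).}
Each function $\Phi(\pm\mu V-\alpha)$, and hence $D$, satisfies $\Km D=-\partial_\alpha^2D-\alpha\partial_\alpha D$. In terms of $T$, this is $\Km T=T+\La T-\partial_\alpha^2T$. Also
\begin{equation}\label{eq:Tpp}
a\,\partial_\alpha^2T=\La(\La-1)T=(v^2+v-N)T .
\end{equation}
Combining the two identities gives (a).

\paragraph{Part (b).}
Let $F=-\partial_\alpha D$, so that $\alpha F=(a+v)D$. Then $\La\Psi=\alpha F-2aD=-(a-v)D$. Put $U=\E[\mu VY\mathbf 1_{|Y|\le\alpha}]$. It is non-negative, because the density of $Y$ given $V$ is larger at $y$ than at $-y$ when $yV>0$. Gaussian integration by parts gives $\E[ZY\mathbf 1_{|Y|\le\alpha}]=\Prob(|Y|\le\alpha)-\alpha F$. Since $Y^2=ZY+\mu VY$, we obtain
\[
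\Psi=vD-U,\qquad \Km\Psi=-gD-2U .
\]
The remaining claims follow from these two identities.

\paragraph{Part (c).}
For constant $w$ we have $(\La+w)^2T=T\big((w-v)^2-N\big)$, which gives the minimum. For every real $w$, the function $f_w$ defined in Section~\ref{sec:key} is positive on $(0,\infty)$. Hence $(\La+w)^2B=\E\int_0^{\mu|V|}e^{-s^2/2}f_w(\alpha s)\,ds$ is strictly increasing in $\mu$, and so is $-NT$.

Suppose that $v\le0$ at $(\alpha,\mu)$. Since $v_0>0$, we have $v=0$ at $(\alpha,\mu')$ for some $\mu'\le\mu$. As $m''>0$ and $\partial_\alpha^2B\ge0$, equation \eqref{eq:Tpp} gives $N(\alpha,\mu')<0$. Hence $N(\alpha,\mu)<0$. \qed

\subsection{Proof of Proposition~\ref{prop:slope}}

By Lemma~\ref{lem:basic}(b), $\mu_S$ exists, is unique, and increases with $S$. Along the curve $\Psi>0$, so $v>0$. Implicit differentiation gives $d\log\mu_S/d\log\alpha=-(a-v)/(g+2v)$. Since $\La\log D=-(a+v)$ and $\Km\log D=g$,
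\[
\frac{d\log\delta}{d\log\alpha}=-\frac{2\,[ag+v(a+v)]}{g+2v}<0,\qquad
\frac{d\log\Rk}{d\log\alpha}=\frac{d\log\delta}{d\log\alpha}-2\,\frac{d\log\mu_S}{d\log\alpha}=-\frac{2N}{g+2v}.
\]
This proves \eqref{eq:slope}. The bound $\mu_S^2\le M^2v_0D_0$ shows that $\mu_S\to0$ at both ends. Thus $\delta\to1$ and $\Rk=D/\Psi\to\infty$ as $\alpha\to0$, while $\delta\to0$ as $\alpha\to\infty$.

The derivative of $\E(\eta(s+Z;\alpha)-s)^2$ in $s$ is $2s\,\Prob(|s+Z|\le\alpha)$. Hence
\begin{equation}\label{eq:softrisk}
D-\Psi=(1-v_0)D_0+\E\int_0^{\mu|V|}2s\,\Prob(|s+Z|\le\alpha)\,ds .
\end{equation}
The last term is at most $\mu^2\E V^2$. By dominated convergence, it is asymptotic to $\mu^2\E V^2$ along the curve as $\alpha\to\infty$. Since $\Rk=1+M^2(D-\Psi)/\mu^2$ and $D_0\le D$,
\[
1+S-o(1)\le\Rk\le1+S+(1-v_0)\Rk .
\]
As $v_0\to1$, we conclude that $\Rk\to1+S$.

Now let $V$ be bounded. At both ends $\alpha\mu_S\to0$, so taking $w=v_0$ in Lemma~\ref{lem:basic}(c) gives
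\[
NT\ge mN_0-(\La+v_0)^2B=mN_0-O(\alpha\mu_S^2).
\]
By Lemma~\ref{lem:mills}, $mN_0$ is of order $\alpha$ as $\alpha\to0$, and of order $\alpha^{-3}$ as $\alpha\to\infty$. In both limits $\alpha\mu_S^2\le M^2\alpha v_0D_0$ is of smaller order. So $N>0$. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

\paragraph{Part (a).}
Consider the set of $S$ for which $N(\alpha,\mu_S(\alpha))<0$ at some $\alpha$. It is open. It is also closed upwards, because $\mu_S$ increases with $S$ and $NT$ decreases with $\mu$. It remains to show that it contains $18$.

Take $S=18$ and $\alpha=1/4$, and put $b=\mu_S^2\,\E V^2$, so that $\Psi=b/18$. For real $s$ we have $\Prob(|s+Z|\le\alpha)\ge e^{-s^2/2}\,\Prob(|Z|\le\alpha)$. If $b\le1$, Jensen's inequality therefore gives
\[
\Psi\ge e^{-1/2}\,\Prob(|Z|\le1/4)-1/16>0.057>1/18,
\]
a contradiction. So $b>1$, and $\Rk=SD/b<S$ at this point. Since $\Rk\to1+S$, the risk increases somewhere.

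\paragraph{Part (b).}
Take $M=1$ and regard the risk as a function of $\alpha$. For fixed $\alpha$, it is continuous in the law of $V$ with respect to total variation. Indeed, $D$ and $\Psi$ are expectations of functions bounded uniformly in $\mu$, and $\Psi-\mu^2$ is strictly decreasing in $\mu$. This also covers $V=0$, where \eqref{eq:system} gives the decreasing function $1/v_0$.

Split $S$ into $q$ positive numbers $S_1,S_2,\dots$. Let $\pi_j$ give mass $\eps_i$ to $\sqrt{S_i/\eps_i}$ for each $i\le j$, and the remaining mass to $0$. We choose the $\eps_i$ inductively. By Proposition~\ref{prop:slope}, the risk under $\pi_j$ eventually decreases strictly to $\ell_j=1+S_1+\dots+S_j$. So we can choose $x_j<x_j'$, beyond all earlier choices, such that under $\pi_j$ the risks at $\alpha=x_j$ and $\alpha=x'_j$ satisfy
\[
\text{risk}(x_j)>\text{risk}(x_j'),\qquad \text{risk}(x_j)>\ell_j,\qquad \text{risk}(x_j')<\ell_{j+1}.
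\]
The last condition is omitted when $j=q$. These inequalities persist for all laws within some total variation distance $t_j\in(0,1)$ of $\pi_j$.

Choose $\eps_i\le2^{-i}\min_{j<i}t_j$, small enough that the atoms are distinct. The final law has second moment $S$ and satisfies all the inequalities. Hence
\[
\text{risk}(x_j')<\text{risk}(x_{j+1})\quad\text{and}\quad\text{risk}(x_{j+1})>\text{risk}(x_{j+1}')\qquad\text{for }0\le j<q .
\]
Each interval $(x_j',x_{j+1}')$ therefore contains a local maximum. \qed

\section{Proof of Proposition~\ref{prop:key}}\label{app:key}

\subsection{The first two derivatives of $W$}

Put $\rho=a/\vb$ and
\[
\Pt=P+\vb z=u^2+(3v+2)c+v(2v+1).
\]
On $\{N=0\}$ we have $g+2v=(a-v)/\rho$ by Lemma~\ref{lem:basic}(a). By \eqref{eq:dN}, the slope of the curve is $d\log\muc/d\log\alpha=(\gamma z-2v\vb)/(gP)$. Lemma~\ref{lem:basic}(b) then gives
\[
\eps\mu^2\frac{dW}{d\log\alpha}=-(a-v)D\Big(1+\frac1\rho\,\frac{d\log\muc}{d\log\alpha}\Big)=-\frac{(a-v)D}{\gamma P}\big(\gamma\Pt-2v\vb^2\big).
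\]
Fix a critical point of $W$ for the rest of this appendix. There the slope of the curve is $-\rho$. Using $a(1-v)=\gamma+v\vb$, we also have
\begin{equation}\label{eq:cusp}
\gamma=\frac{2v\vb^2}{\Pt},\qquad 2\rho-a=(1-v)\rho=v\Big(1+\frac{2\vb}{\Pt}\Big).
\end{equation}
Since $a>v$, the inequality $W''<0$ is equivalent to
\[
\Xi:=(\La-\rho\Km)\log\frac{\gamma\Pt}{v\vb^2}>0 .
\]
By \eqref{eq:closed} and \eqref{eq:cusp}, the operator $\La-\rho\Km$ acts as follows:
\[
v\mapsto\frac{2v\vb z}{\Pt},\qquad \log u\mapsto1-\rho,\qquad \log\gamma\mapsto2+z-\rho(1+c-\mu^2)+\frac{2v\vb}{\Pt}.
\]
Regard $P$ and $\Pt$ as functions of $(u,v)$, and define
\begin{equation}\label{eq:Jomega}
\begin{aligned}
J&=c-1+u\,\partial_u\log P=\frac{u^2(c+2\vb)+v^2(c-1)}{P},\\
\Jt&=c-1+u\,\partial_u\log\Pt=\frac{u^2(c+3\vb)+v(2v+1)(c-1)}{\Pt},\\
\omega&=\frac1{\Pt}\Big[2v\vb-2(1+3v)z+2v\vb\,\frac{z(3z+\vb)}{\Pt}\Big].
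\end{aligned}
\end{equation}
We have $\partial_v\Pt=3z+\vb$ and $\partial_v\log(v\vb^2)=(1+3v)/(v\vb)$. Collecting terms gives
\begin{equation}\label{eq:Xi}
\Xi=\vb+\omega+\rho\mu^2-(\rho-1)(2+\Jt).
\end{equation}

If $\rho\le1$, then $\Xi>0$, because $\vb+\omega>0$ by Lemma~\ref{lem:hyp}(iv). If $\rho>1$, then $a>1$ and $v>1/3$. To see the latter, note that \eqref{eq:cusp} and $\Pt\ge2\vb^2$ give $\rho\le(v+v/\vb)/(1-v)$, which is at most $7/8$ for $v\le1/3$. So Lemma~\ref{lem:hyp}(iv) shows that
\begin{equation}\label{eq:rhobig}
\rho>1\quad\Longrightarrow\quad a>1,\quad v>\tfrac13,\quad \omega\ge-\tfrac56,\quad \Jt\le\tfrac65u .
\end{equation}
It remains to prove that $k>2$, and that $\Xi>0$ when $\rho>1$. We distinguish two cases.

\subsection{The case $\mu^2\le J$}

Let $\langle\cdot\rangle$ denote the average over $s\in(0,\mu)$ with weight proportional to $e^{-s^2/2}f_v(\alpha s)$. Under this weight, $t=s^2/\mu^2$ has a density on $(0,1)$ proportional to $e^{-s^2/2}f_v(\alpha s)/s$. The value of this density at $t=1$ is $k/2$. Its logarithmic derivative in $\log s$ is $J(\alpha s,v)-s^2$, which is positive by Lemma~\ref{lem:hyp}(iii). So the density is strictly increasing, and $k>2$.

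The density is also bounded by $k/2$. Its mean is therefore at most that of the uniform law on $(1-2/k,1)$, which gives
\begin{equation}\label{eq:meanbound}
\langle s^2\rangle\le\mu^2(1-1/k)\le\mu^2k/4 .
\end{equation}

\paragraph{An identity for $\langle s^2\rangle$.}
Freeze $w$ at the value of $v$ at the critical point. The function $C_w-H_w=T((w-v)^2-N)$ vanishes there, and so does its derivative in the tangent direction $\La-\rho\Km$. Integration by parts gives $\La C_w=(k-1+\langle s^2\rangle)C_w$. Hence
\begin{equation}\label{eq:s2}
\langle s^2\rangle=k(\rho-1)-\vartheta,\qquad \vartheta:=-1-\frac{\La H_w}{H_w}=v_0-1+\frac{2dN_0-\La N_0}{N_0-d^2}.
\end{equation}

\paragraph{A bound on $\vartheta$.}
Assume from now on that $\rho>1$, and put $\beta=(2a-1)/12$. Lemma~\ref{lem:mills}(iii) and \eqref{eq:dbound} give
\[
\vb\vartheta\le(v_0-1)\vb+(2d+\beta)(1+v_0)=-(1-v_0^2)+d(3+v_0)+\beta(1+v_0).
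\]
Insert $d\le N_0/(1+v_0)$ and $a(1-v_0)=v_0(1+v_0)-N_0$. This yields
\[
6\Big(\vb\vartheta-\frac a3\Big)\le\frac{(19+7v_0)N_0}{1+v_0}-(1+v_0)\Big(\frac{13}2-5v_0\Big)\le0,
\]
where the last step is again Lemma~\ref{lem:mills}(iii). Thus $\vartheta\le\rho/3$. Together with \eqref{eq:meanbound}, \eqref{eq:s2} and $k>2$, this gives
\begin{equation}\label{eq:mulower}
\mu^2\ge4(\rho-1)-\frac{4\vartheta}{k}\ge\frac{10}3\rho-4 .
\end{equation}

\paragraph{Positivity of $\Xi$.}
Put $x=\rho-1$. Since $u^2=\vb\rho\mu^2$, we have $\frac65xu\le\frac12\rho\mu^2+\frac{18}{25}\vb x^2$. By \eqref{eq:Xi}, \eqref{eq:rhobig} and \eqref{eq:mulower},
\[
\Xi\ge v+\frac16-2x+\frac{\rho\mu^2}2-\frac{18}{25}\vb x^2\ge\Big(v-\frac16\Big)-\frac23x+\Big(\frac53-\frac{18}{25}\vb\Big)x^2 .
\]
This quadratic in $x$ is positive provided that $(v-\frac16)(\frac53-\frac{18}{25}\vb)>\frac19$. The product is concave in $v$. It equals $\frac{53}{450}$ at $v=\frac13$ and $\frac{17}{90}$ at $v=1$, and both values exceed $\frac19$. So $\Xi>0$.

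\subsection{The case $\mu^2>J$}

By \eqref{eq:Jomega} and Lemma~\ref{lem:hyp}(ii),
\begin{equation}\label{eq:asmall}
a=\frac{u^2}{\mu^2}<\frac{P}{c+2\vb}<c,\qquad \mu^2>\Jt,\qquad \mu^2>c-1>a-1 .
\end{equation}

\paragraph{Positivity of $\Xi$.}
If $\rho>1$, then \eqref{eq:Xi}, \eqref{eq:asmall} and \eqref{eq:cusp} give
\[
\Xi>\vb+\omega+\mu^2-2(\rho-1)>2+v+\omega-(2\rho-a)=2+\omega-\frac{2v\vb}{\Pt}>0 .
\]
The last step uses $\omega\ge-5/6$ and $2v\vb/\Pt\le v/\vb<1/2$.

\paragraph{The inequality $k>2$.}
Here $\rho$ is arbitrary. Put $\lambda=(\Pt+2\vb)/P$. By \eqref{eq:cusp}, $gP=2(1-v^2)/\lambda$. Since $T>m$ and $C=m(N_0-d^2)$,
\[
k=\frac{gPT}{C}>\frac{2(1-v^2)}{\lambda\,(N_0-d^2)} .
\]
So it suffices to show that
\begin{equation}\label{eq:goal}
\lambda\,(N_0-d^2)\le1-v^2 .
\end{equation}

We first bound $\lambda$. By \eqref{eq:asmall}, $\lambda-1=\vb(z+2)/P<1/\rho$. By \eqref{eq:cusp} and $\Pt\le2P$,
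\[
\rho=\frac{v}{1-v}\cdot\frac{\lambda P}{\Pt}\ge\frac{v}{1-v}\max\Big(1,\frac\lambda2\Big).
\]
Using also $P\ge\vb^2$, we obtain
\begin{equation}\label{eq:lambda}
\lambda\le2+\frac2{\vb},\qquad \lambda(\lambda-1)<\frac{2(1-v)}v,\qquad \lambda<\frac1v .
\end{equation}

Next, let $h$ be the concave function in Lemma~\ref{lem:mills}(ii). Its tangent at $2/5$ gives
\[
N_0-d^2\le\frac3{10}+\frac7{16}\Big(v+d-\frac25\Big)-d^2\le\frac18+\frac{49}{1024}+\frac7{16}v\le\nu(v):=0.175+0.44\,v .
\]
We now check \eqref{eq:goal} on three ranges of $v$, using one bound from \eqref{eq:lambda} on each.
\begin{itemize}
\item Let $v\le1/6$. The function $(2+2/\vb)\nu(v)$ is increasing, and its value at $1/6$ is below $0.93$. On this range $1-v^2\ge35/36$.

\item Let $1/6\le v\le0.42$, and put $\lambda_0=(1-v^2)/\nu(v)>1$. To get $\lambda\le\lambda_0$, it suffices that $\lambda_0(\lambda_0-1)\ge2(1-v)/v$. This is equivalent to
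\[
v\vb(1-v^2-\nu)-2\nu^2=-0.06125+0.517v-0.0022v^2-1.44v^3-v^4\ge0 .
\]
The polynomial is concave, and it exceeds $0.017$ at both endpoints.

\item Let $v\ge0.42$. It suffices that $N_0\le v(1-v^2)$. For $v\le0.6$, we have $N_0<0.344<v(1-v^2)$. For $v\ge0.6$, the function $h$ is decreasing on $[v,1]$, so $N_0<h(v_0)\le h(v)\le v(1-v^2)$.
\end{itemize}
This proves \eqref{eq:goal}, and with it Proposition~\ref{prop:key}. \qed

\section{The sparse limit: parts (c) and (d) of Theorem~\ref{thm:main}}\label{app:sparse}

All limits in this appendix are taken as $\eps\to0$, uniformly over points of the curve $\mu=\muc(\alpha)$. Write $\ell=\log(1/\eps)$.

\paragraph{Estimates along the curve.}
By Lemma~\ref{lem:fold},
\[
\tfrac12mN_0\le H=C\le\eps\int_0^\infty e^{-s^2/2}f_1(\alpha s)\,ds .
\]
On any interval $(0,A]$, the left side is at least a positive constant times $\alpha$, and the right side is $O(\eps\alpha)$. Hence $\alpha_0\to\infty$. Lemmas~\ref{lem:fold} and~\ref{lem:mills} now give
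\[
d=O(1/a),\qquad N_0-d^2\sim4/a,\qquad D\sim D_0\sim\Psi_0 .
\]
Define
\[
\Gamma=\frac{2\phi(\alpha)C}{\eps}=\int_0^\mu[\phi(s-\alpha)-\phi(s+\alpha)]\,P(\alpha s,v)\,ds,\qquad \chi=\frac{\Psi_0-\Psi}{\eps\mu^2}.
\]
The identity $C=H$ becomes $\eps\Gamma=D_0(N_0-d^2)$, so
\begin{equation}\label{eq:asym}
D\sim\frac{\eps a\Gamma}4,\qquad W+\chi=\frac{\Psi_0}{\eps\mu^2}\sim\frac{a\Gamma}{4\mu^2}.
\end{equation}
By \eqref{eq:softrisk}, $0\le\chi\le1$. From the definition of $\Psi$, we have $\mu^2\chi\le1+a$, and $\chi\to1$ if $\mu\sim\alpha$.

We have $P(x,v)=x^2+O(1+x)$ and $\phi(s-\alpha)-\phi(s+\alpha)\le2\alpha s\,\phi(s-\alpha)$. So, for fixed $t\in(0,1)$,
\begin{equation}\label{eq:Gamma}
\Gamma\le(1+o(1))a^2;\qquad \Gamma\sim a^2\ \text{ if }\mu\ge(1+t)\alpha;\qquad \frac{a\Gamma}{\mu^2}\to0\ \text{ if }\mu\le(1-t)\alpha .
\end{equation}
We also use $\log D_0=-a/2+O(\log a)$.

\paragraph{Proof of part (c).}
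By Lemma~\ref{lem:fold}, the curve contains a point with $\mu=(1+t)\alpha$. There $D_0\sim\eps a^3/4$, so $a\sim2\ell$ and $W\sim\ell^2/(1+t)^2$.

In particular $\max W\to\infty$. At the maximizer, \eqref{eq:asym} and \eqref{eq:Gamma} therefore force $\mu\ge(1-t)\alpha$. Then $\Psi_0\ge\eps\mu^2W\ge\eps$, so $a\le(2+o(1))\ell$. It follows that $\max W\le(1+o(1))\ell^2/(1-t)^2$. Letting $t\to0$ gives $1/\Sstar=\max W\sim\ell^2$.

\paragraph{Proof of part (d).}
Let $\alpha_1<\alpha_2$ be the solutions of $W=1/S$. At both, $a\Gamma/\mu^2$ stays bounded away from $0$ and $\infty$. By \eqref{eq:Gamma}, the only possible limit points of $\mu/\alpha$ are $1$ and $\infty$.

At any point with $\mu=2\alpha$ we have $W\to\infty$, so all such points lie in $(\alpha_1,\alpha_2)$. By Lemma~\ref{lem:fold} and continuity, $\mu>2\alpha$ at $\alpha_1$ and $\mu<2\alpha$ at $\alpha_2$. Hence $\mu/\alpha\to\infty$ at $\alpha_1$, and $\mu\sim\alpha$ at $\alpha_2$.

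At $\alpha_1$, we get $\delta=D\sim\eps a^3/4$. So $a\sim2\ell$ and $\delta\sim2\eps\ell^3$. Also $\Psi=\Psi_0-O(\eps a)\sim D$, so $\Rk\to1$.

At $\alpha_2$, we get $\delta\sim\Psi_0=\eps\mu^2(1/S+\chi)\sim(1+1/S)\eps a$. So $a\sim2\ell$ and $\delta\sim2(1+1/S)\eps\ell$. Finally, $\Rk=SD/(\eps\mu^2)\to1+S$. \qed

\section{Auxiliary lemmas}

\subsection{The Mills ratio}

Recall that $v_0=-\La m/m$ and $N_0=\La v_0$. Lemma~\ref{lem:basic}(a) at $\mu=0$, and its derivative, give
\begin{equation}\label{eq:riccati}
N_0=v_0(1+v_0)-a(1-v_0),\qquad \La N_0=(a+2v_0+1)N_0-2a(1-v_0).
\end{equation}

\begin{lemma}\label{lem:mills}\leavevmode
\begin{enumerate}
\item[(i)] We have $0<v_0<1$ and $N_0>0$. As $\alpha\to0$, $v_0\sim N_0\sim\sqrt{2/\pi}\,\alpha$. As $\alpha\to\infty$, $1-v_0=2/a-10/a^2+O(a^{-3})$ and $N_0\sim4/a$.
\item[(ii)] We have $N_0<h(v_0)$, where $h(t)=2t(1-t)/(2-t)$. On $[0,1]$ the function $h$ is concave, has its maximum $6-4\sqrt2<0.344$ at $t=2-\sqrt2$, and satisfies $h(t)\le t(1-t^2)$.
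\item[(iii)] Let $a\ge1$ and $\beta=(2a-1)/12$. Then $\La N_0>-\beta N_0$, and $(19+7v_0)N_0\le(1+v_0)^2(\frac{13}2-5v_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_j=\int_0^\infty x^je^{-\alpha x-x^2/2}dx$, so that $m_0=m$, and put $t_j=\alpha m_j/m_{j-1}$. Then $t_1=v_0$. Integration by parts gives $t_j(a+t_{j+1})=ja$, and the Cauchy--Schwarz inequality gives $t_j<t_{j+1}$. In particular $0<t_j<j$, and
\[
1-v_0=\frac{2}{a+2+t_3},\qquad t_3=\frac{3a}{a+t_4},\qquad t_4<2\alpha .
\]

\emph{Part (i).} These relations and \eqref{eq:riccati} give the expansions at infinity. Those at zero follow from $m(0)=\sqrt{\pi/2}$ and $m'(0)=-1$. At any zero of $N_0$, \eqref{eq:riccati} gives $\La N_0<0$. Since $N_0>0$ for large $\alpha$, there is no zero.

\emph{Part (ii).} The properties of $h$ follow from $h(t)=2t+2-4/(2-t)$ and $(2-t)(1+t)\ge2$. By \eqref{eq:riccati}, the inequality $N_0\ge h(v_0)$ is equivalent to $A(v_0)\ge a$, where
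\[
A(t)=\frac{t^2(3-t)}{(1-t)(2-t)},\qquad (\log A)'(t)>\frac2t+\frac1{1-t}=\frac2{h(t)} .
\]
So wherever $A(v_0)/a\ge1$, this ratio has a positive derivative. If it ever reached $1$, it would increase strictly from then on. But it tends to $1$, by (i).

\emph{Part (iii).} For $a\ge1$ we have $t_3>1$. Thus $1-v_0<2/(a+3)$, and in particular $v_0>1/2$. Let
\[
\Omega=\La N_0+\beta N_0=(a+2v_0+1+\beta)N_0-2a(1-v_0).
\]
By (i), $\Omega\to2/3$ as $\alpha\to\infty$. It therefore suffices to show that $\La\Omega<0$ at every zero of $\Omega$ with $a\ge1$. At such a zero, substitute $\La N_0=-\beta N_0$ and $2a(1-v_0)=(a+2v_0+1+\beta)N_0$ to get
\[
\frac{\La\Omega}{N_0}=\frac{7a}3-a\beta+2N_0-(\beta+2)(2v_0+1+\beta).
\]
Using $2v_0+1>3-4/(a+3)$ and $288N_0<100$, we find
\[
\frac{144\,\La\Omega}{N_0}<-28a^2+232a-609+\frac{816}{a+3}=-\frac{28a^3-148a^2-87a+1011}{a+3}.
\]
The cubic equals $(a-3.8)^2(28a+64.8)+1.16a+75.288$, which is positive.

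For the last inequality, first let $1/2\le v_0\le3/4$. The function $(1+t)^2(\frac{13}2-5t)-0.344(19+7t)$ is concave on $[\frac12,\frac34]$ and positive at both endpoints, so the claim follows from $N_0<0.344$. For $v_0\ge3/4$, use $N_0\le v_0(1-v_0^2)$. The claim then reduces to $7t^3+7t^2-17.5t+6.5\ge0$ for $t\ge3/4$. This cubic is increasing there, and equals $17/64$ at $t=3/4$.
\end{proof}

\subsection{Hyperbolic functions}

In the next lemma, $u>0$ and $v\in(0,1)$ are free variables. The quantities $c,z,\vb,P,\Pt,J,\Jt,\omega$ are the functions of $(u,v)$ defined above. Put $e_u=u\,c'(u)=u^2+c-c^2$, so that
\[
P=z^2+e_u,\qquad \Pt=z^2+\vb z+e_u,\qquad z-\vb=c-1>0 .
\]

\begin{lemma}\label{lem:hyp}\leavevmode
\begin{enumerate}
\item[(i)] $c-1\le e_u\le2(c-1)$. In particular, $P\ge\vb^2$ and $2\vb^2\le\Pt\le2P$.
\item[(ii)] $J\ge\max(\Jt,c-1)$ and $P<c(c+2\vb)$.
\item[(iii)] If $a>0$ and $J(u,v)\ge u^2/a$, then $J(x,v)>x^2/a$ for all $0<x<u$.
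\item[(iv)] $\vb+\omega>0$. If $v\ge1/3$, then $\omega\ge-5/6$ and $\Jt\le6u/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (i).} Since $c^2-u^2=u^2/\sinh^2u$, the lower bound says that $u\le\sinh u$. The upper bound is the known Wilker-type inequality $c+u^2/\sinh^2u\ge2$. It follows from
\[
u\sinh u\cosh u+u^2-2\sinh^2u=\sum_{j\ge2}\Big(\frac j2-1\Big)\frac{(2u)^{2j}}{(2j)!}.
\]

\emph{Part (ii).} We have
\[
P\sinh u=\sum_{j\text{ odd}}(j+v)^2\frac{u^j}{j!},\qquad \Pt\sinh u=\sum_{j\text{ odd}}(j+v)^2\Big(1+\frac{\vb}{j+v}\Big)\frac{u^j}{j!}.
\]
The numbers $J+1$ and $\Jt+1$ are the means of $j$ under these two sequences of weights. The ratio of the second weight to the first decreases in $j$, so $\Jt\le J$. Next, $J\ge c-1$ because $\partial_uP>0$. The bound on $P$ follows from $u<c$ and $v^2<c$.

\emph{Part (iii).} Expanding in powers of $x$,
\[
f_v(x)\Big(J(x,v)-\frac{x^2}a\Big)=\sum_{j\ge3\text{ odd}}(j-1)(j+v)^2\Big[1-\frac ja\Big(\frac{j+v-2}{j+v}\Big)^2\Big]\frac{x^j}{j!}.
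\]
The bracket is strictly decreasing in $j$ and is eventually negative. After division by a suitable power of $x$, the series is therefore strictly decreasing in $x$. The claim follows.

\emph{Part (iv).} Put $y=z-\vb>0$. Using $\Pt\ge z(z+\vb)$, and dropping the last term in $\omega$,
\[
\Pt(\vb+\omega)\ge\vb z(z+\vb)+2v\vb-2(1+3v)z=2\vb v^2+(1+3v^2)y+\vb y^2>0 .
\]

Now let $v\ge1/3$. By the upper bound in (i),
\[
5z(3z+\vb)-9\Pt\ge2\big[3z^2-(2\vb+9)z+9\vb\big]>0,
\]
because the discriminant $4\vb^2-72\vb+81$ is negative for $\vb\in[4/3,2]$. Hence $\Pt\omega\ge\frac{28}5v\vb-2(1+3v)z$. By the lower bound in (i),
\[
\Pt(5+6\omega)\ge5z^2-(2+31v)z+\vb(33.6v-5)>0,
\]
because the discriminant $289v^2-448v+104$ is negative for $v\in[1/3,1]$.

It remains to bound $\Jt$. In view of \eqref{eq:Jomega} and $c-1<u$, it suffices to prove that
\[
6u^2+6(3v+2)c-5u(c+3\vb)\ge0 .
\]
The left side increases with $v$. At $v=1/3$ it equals
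\[
u^2-2u+(18-5u)(c-u),\qquad\text{where }\ c-u=\frac{2u}{e^{2u}-1}\in(0,1).
\]
For $u\le2$ this is positive, since $2(18-5u)\ge16>e^3/2\ge(2-u)e^{2u}$. For $2\le u\le3.6$, both $u^2-2u$ and $18-5u$ are non-negative. For $u\ge3.6$, the expression is at least $u^2-7u+18>0$.
\end{proof}

\end{document}
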